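\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{overview}{Theorem}
\renewcommand{\theoverview}{\Alph{overview}}

\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dr}{\textsc{dr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\Large The Scope of the Isomorphism Theorem for Multiset Consequence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ {\small Cintula, Gil-F\'erez, Moraschini and Paoli reduced the Isomorphism Theorem for multiset consequence to the projectivity of certain ordered modules, and showed that the module of multisets of formulas is projective. We determine all the projective modules: they consist of the finite multisets of labelled tuples of formulas, and they are classified by a sequence of cardinals. We then solve the sharper problem in which both syntactic types are fixed in advance. If the language has a connective of arity at least two, equivalent consequence relations over two given types are always intertranslatable if and only if both types consist of tuples of formulas taken modulo finite permutation groups whose orders are invertible in the semiring of multiplicities. Thus the Isomorphism Theorem fails for multisets of sequents whose sides are multisets, and it is restored by rational multiplicities. For sequents whose sides are sets it fails under every choice of multiplicities. The method also settles the same problem in the frameworks of Galatos and Tsinakis and of Madanshekaf, P\v{r}enosil, Seresti and Tsinakis.}

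\section{Introduction}

Two consequence relations can be counted as the same for either of two reasons. There may be translations between their syntactic units which preserve and reflect derivability and undo each other up to interderivability. Or their ordered sets of theories may be isomorphic, in a way that respects substitutions. The first condition always implies the second. The \emph{Isomorphism Theorem} of Blok and Pigozzi \cite{BP} provides the converse when one relation manipulates formulas and the other equations. The purpose of this paper is to find all the syntactic units for which the converse holds.

\paragraph{From formulas to modules.}

Blok and J\'onsson \cite{BJ} posed the problem for arbitrary sets acted upon by a monoid. At that level of generality the Isomorphism Theorem can fail \cite{GF}. Galatos and Tsinakis \cite{GT} passed to modules over complete residuated lattices, and proved that a module is projective exactly when every embedding of one of its lattices of theories into a lattice of theories over any other module comes from a translation. This is known as the \emph{representation property}. Font and Moraschini \cite{FM} characterised the same property in the original setting of monoid actions, and Russo \cite{Ru} studied projective quantale modules in general.

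\paragraph{Multiset consequence.}

When premisses are resources, they have to be collected into multisets. Cintula, Gil-F\'erez, Moraschini and Paoli \cite{CGMP} developed the theory for this case, using modules over partially ordered semirings. Their main results on the subject are that the representation property is equivalent to onto-projectivity, that the cyclic onto-projective modules are the retracts of the semiring, and that the finite multisets of formulas form such a module. More recently, Madanshekaf, P\v{r}enosil, Seresti and Tsinakis \cite{MPST} proposed a framework based on sets of multisets, in which they describe the cyclic projective modules and derive an Isomorphism Theorem.

\paragraph{What projectivity leaves open.}

Two questions remain. The first is which modules are in fact onto-projective over the semiring of multisets of substitutions. We give the complete list, with no assumption of cyclicity or finite generation.

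The second question is closer to the theorem of Blok and Pigozzi. There, \emph{both} kinds of syntactic unit are given, the two relations are \emph{equivalent}, and one asks for \emph{some} pair of translations. The known arguments for the necessity of projectivity do not apply to this situation, since they choose the second module freely and concern one prescribed map between theories. They leave open, for instance, whether the Isomorphism Theorem holds between formulas and a non-projective kind of sequent, or between two relations on the same kind of sequent. Our main theorem shows that it does not. For any two syntactic types we construct one pair of equivalent relations which is intertranslatable only if both modules are projective.

The resulting criterion has a simple explanation. A translation of the unordered pair $[x,y]$ into ordered pairs cannot prefer $(x,y)$ to $(y,x)$, so it has to use both. This costs nothing when premisses form a set. When they form a multiset, it doubles the resources, and the excess can be removed only if multiplicities can be halved.

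\paragraph{Sources of the methods.}

The analysis of an idempotent by means of minimal supports in Theorem~\ref{t:all} goes back to the theory of non-negative idempotent matrices \cite{Fl}. Related splitting results for projective modules over semirings are due to Patchkoria \cite{Pa} and Macpherson \cite{Ma}. Averaging over a finite group is Maschke's classical device. For trivial groups, the sets in Definition~\ref{d:analytic} are the projective acts described by Knauer \cite{Kn}; for general finite groups they are modelled on Joyal's analytic functors \cite{Jo}. The facts about supports in Lemma~\ref{l:supp} are standard in the theory of set functors. To the best of our knowledge, the classifications below and the construction of Subsection~\ref{ss:test} are new.

\section{Preliminaries}

We first fix our notation for sets with multiplicities and recall what we need from \cite{CGMP}, whose results are numbered here as in the arXiv version.

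\subsection{Modules and weighted sets}

A \emph{dually integral po-semiring} is a semiring with a partial order in which $0$ is least and both operations are monotone. A \emph{module} over such a semiring $A$ is a commutative monoid $R$ with a partial order, in which $0$ is least and $+$ is monotone, together with a semimodule action of $A$ that is monotone in both arguments. A \emph{morphism} is a monotone monoid homomorphism that commutes with the action. A module $R$ is \emph{onto-projective} if for all morphisms $g\colon R\to T$ and $f\colon S\to T$, with $f$ onto, there is a morphism $h\colon R\to S$ with $fh=g$.

Throughout, $M$ is a monoid and $K$ is a dually integral po-semiring with $0\neq1$, whose elements we think of as multiplicities. An \emph{$M$-set} is a set with a left action of $M$, and an \emph{$M$-map} is a map commuting with the action. An element $\xi$ is \emph{fixed} if $m\xi=\xi$ for all $m\in M$. The \emph{components} of an $M$-set are the classes of the least equivalence relation that identifies every $\xi$ with every $m\xi$.

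For a set $X$, let $K[X]$ consist of the functions $a\colon X\to K$ whose \emph{root set} $|a|=\{\xi : a(\xi)\neq0\}$ is finite. These are added and ordered pointwise and written as formal sums, so that $X\subseteq K[X]$. The \emph{weight} of $a$ is $\|a\|=\sum_\xi a(\xi)$. A map $f\colon X\to Y$ extends linearly to a map $K[X]\to K[Y]$, also denoted by $f$. Dual integrality implies that a sum in $K$ vanishes only if all its terms do. Hence
\begin{equation}\label{e:root}
 |a+b|=|a|\cup|b|,\qquad |f(a)|=f(|a|),\qquad \|f(a)\|=\|a\|.
\end{equation}
With the convolution product, $K[M]$ is a dually integral po-semiring, and $K[X]$ is a $K[M]$-module for every $M$-set $X$.

\begin{example}
The elements of $\N[X]$ are the finite multisets over $X$. For the two-element Boolean semiring $\two$, the elements of $\two[X]$ are the finite subsets of $X$. Taking $K=[0,1]$, with maximum as sum and a t-norm as product, we obtain finite fuzzy sets. One can also take $K=\mathbb{Q}_{\geq0}$ or $K=\mathbb{R}_{\geq0}$.
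\end{example}

Every $M$-map from $X$ to a $K[M]$-module extends uniquely to a morphism on $K[X]$. So, if $M$ acts on the first coordinate of $M\times I$, the module $K[M\times I]$ is free on $I$. By the usual argument, \emph{a $K[M]$-module is onto-projective iff it is a retract of some $K[M\times I]$}. In particular, retracts of onto-projective modules are onto-projective.

Given a propositional language $\Lang$, we write $\Fm$ for its algebra of formulas over a countably infinite set $V$ of variables. The formulas with no variable other than $x$ form the subalgebra $\Fm(x)$. A formula without variables is \emph{ground}. The \emph{substitutions} form the monoid $\End(\Fm)$, and a \emph{renaming} is a substitution, not necessarily injective, that maps $V$ into $V$. The semiring $\boldsymbol{\Sigma}_\Lang$ of \cite{CGMP} is $\N[\End(\Fm)]$, and the module $\mathit{Mult}_\Lang$ of that paper is $\N[\Fm]$.

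\subsection{Deductive relations}

All our relations will be action-invariant, so we build this into the definition.

\begin{definition}
A \emph{deductive relation} (\dr) on an $A$-module $R$ is a preorder $\vdash$ that contains $\geq$ and is such that $a\vdash b$ implies $a+c\vdash b+c$ and $\sigma a\vdash\sigma b$, for all $c\in R$ and $\sigma\in A$.
\end{definition}

The classes $[a]$ of interderivable elements form a module $R/{\vdash}$, in which $[b]\leq[a]$ iff $a\vdash b$. This is, up to isomorphism, the module of principal theories used in \cite{CGMP}. Every onto morphism $f\colon R\to T$ determines a \dr\ by
\[
 a\vdash_f b\quad\iff\quad f(b)\leq f(a),
\]
and $[a]\mapsto f(a)$ is an isomorphism from $R/{\vdash_f}$ to $T$.

\begin{definition}\label{d:equiv}
Let $\vdash$ and $\vdash'$ be \dr's on the modules $R$ and $S$.
\begin{enumerate}
\item A morphism $\Phi\colon R/{\vdash}\to S/{\vdash'}$ is \emph{induced} if there is a morphism $\tau\colon R\to S$ with $\Phi[a]=[\tau a]$ for all $a\in R$.
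\item An \emph{equivalence} between $\vdash$ and $\vdash'$ is an isomorphism $\Phi\colon R/{\vdash}\to S/{\vdash'}$. It is \emph{induced by translators} if both $\Phi$ and $\Phi^{-1}$ are induced.
\item $\vdash$ and $\vdash'$ are \emph{intertranslatable} if there are morphisms $\tau\colon R\to S$ and $\rho\colon S\to R$ such that, for all $a,b\in R$ and $c\in S$,
\[
 a\vdash b\iff\tau a\vdash'\tau b,\qquad\text{and}\qquad c\vdash'\tau\rho c\vdash'c.
\]
\end{enumerate}
The module $R$ has the \emph{representation property} (REP) if, for all $S$, $\vdash$ and $\vdash'$, every order-reflecting morphism $R/{\vdash}\to S/{\vdash'}$ is induced.
\end{definition}

In the situation of item 3, $[a]\mapsto[\tau a]$ is an equivalence whose inverse is induced by $\rho$. Thus two \dr's are intertranslatable iff \emph{some} equivalence between them is induced by translators. We use the following result without further mention.

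\begin{theorem}[{\cite[Theorem~4.13]{CGMP}}]
A module over a dually integral po-semiring has the REP iff it is onto-projective.
\end{theorem}

\subsection{Overview of the results}

In Section~\ref{s:rep} we classify modules with the REP. Call an $M$-set \emph{$K$-analytic} if each of its components is a set of cosets $\{mG : m\in M\}$, up to isomorphism, where $G$ is a finite subgroup of $M$ whose order is invertible in $K$. For the monoid of substitutions, these components are sets of tuples of formulas taken modulo a finite group of permutations.

\begin{overview}[see Theorems~\ref{t:weighted} and~\ref{t:all}]
For all $M$ and $K$, the module $K[X]$ has the REP iff $X$ is $K$-analytic. If $K$ is $\N$, $\mathbb{Q}_{\geq0}$ or $\mathbb{R}_{\geq0}$, every $K[M]$-module with the REP is of this form.
\end{overview}

In particular, the theorem that $\mathit{Mult}_\Lang$ has the REP \cite[Theorem~4.18]{CGMP} is one case of a complete classification.

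\begin{overview}[see Corollary~\ref{c:sigma}]
The $\boldsymbol{\Sigma}_\Lang$-modules with the REP are, up to isomorphism, the modules of finite multisets over the sets $\bigsqcup_{k\leq\omega}I_k\times\Fm^k$, where $I_0=\emptyset$ if $\Lang$ has no constant. The cardinalities of the sets $I_k$ are a complete invariant.
\end{overview}

In Section~\ref{s:pair} we fix two \emph{syntactic types}, a notion that covers formulas, equations and the usual kinds of sequents, hypersequents and nested sequents. Here is the main result of the paper.

\begin{overview}[see Theorem~\ref{t:main}]
Let $\Lang$ have a connective of arity at least two, and let $X$ and $Y$ be syntactic types. Equivalent \dr's on $K[X]$ and $K[Y]$ are always intertranslatable iff both $X$ and $Y$ are $K$-analytic. In that case, every equivalence is induced by translators.
\end{overview}

Section~\ref{s:inf} carries this over to infinite collections of premisses.

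\begin{overview}[see Theorem~\ref{t:inf}]
Under the same hypotheses, the Isomorphism Theorem holds between $X$ and $Y$ in the framework of \cite{GT}, or in that of \cite{MPST}, iff both types are $\two$-analytic.
\end{overview}

Finally, Proposition~\ref{p:unary} shows that Theorem~C fails, for $K=\two$, in every language that has no connective of arity at least two.

\section{Modules with the representation property}\label{s:rep}

\subsection{Modules of weighted sets}

By a \emph{subgroup} of $M$ we mean a subsemigroup that is a group. Its identity need not be the identity of $M$. For a subgroup $G$, the set $M/G=\{mG : m\in M\}$ is an $M$-set under left multiplication.

\begin{definition}\label{d:analytic}
An $M$-set is \emph{$K$-analytic} if each of its components is isomorphic to $M/G$ for some finite subgroup $G$ of $M$ whose order $n$ is invertible in $K$, in the sense that $n\cdot1$ is.
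\end{definition}

For $K=\N$ only trivial groups are allowed. For $\two$, $\mathbb{Q}_{\geq0}$, $\mathbb{R}_{\geq0}$ and the fuzzy semirings, all finite groups are allowed.

\begin{theorem}\label{t:weighted}
For every $M$-set $X$, the $K[M]$-module $K[X]$ has the REP iff $X$ is $K$-analytic.
\end{theorem}

\begin{proof}
Let $G$ be a subgroup of finite order $n$, with identity $e$, and let $c$ be the inverse of $n\cdot1$. Put $s(mG)=c\sum_{g\in G}mg\in K[M]$. This is well defined: if $mG=m'G$, then $me=m'g_0$ for some $g_0\in G$, and so $\sum_g mg=\sum_g m'g_0g=\sum_g m'g$. The $M$-map $s$ extends to a section of the morphism $K[M]\to K[M/G]$ given by $m\mapsto mG$. Doing this for each component, we see that $K[X]$ is a retract of a free module whenever $X$ is $K$-analytic.

Conversely, suppose that $K[X]$ is onto-projective and let $C$ be a component of $X$. Then $K[C]$ is a retract of $K[X]$, so it is onto-projective as well.

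We first show that $C$ has a single generator. Take a section $s$ of the morphism $K[M\times C]\to K[C]$ given by $(m,\eta)\mapsto m\eta$. By \eqref{e:root}, for $\xi\in C$ the set $|s(\xi)|$ is non-empty, and each of its elements $(m,\eta)$ satisfies $m\eta=\xi$. Moreover, the set of second coordinates occurring in $|s(\xi)|$ does not change when $\xi$ is replaced by $m\xi$. It is therefore the same for all $\xi\in C$, and any of its elements $\eta$ satisfies $C=M\eta$.

Fix such an $\eta$ and take a section $t$ of the morphism $K[M]\to K[C]$ given by $m\mapsto m\eta$. Let $U=|t(\eta)|$. By \eqref{e:root}, $\|t(\eta)\|=1$ and $u\eta=\eta$ for all $u\in U$. Hence $u\,t(\eta)=t(\eta)$, and so $uU=U$, for all $u\in U$. Thus $U$ is a finite non-empty semigroup, and it contains an idempotent $e$. Since $eU=U$, this $e$ is a left identity of $U$. Then $G=Ue\subseteq U$ is a monoid with identity $e$, in which $gG=G$ for every $g$. So $G$ is a finite group.

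Let $\mu$ be the image of $t(\eta)$ under $m\mapsto me$. Then $|\mu|=G$, $\|\mu\|=1$, and $g\mu=\mu$ for all $g\in G$. Consequently $\mu$ takes a constant value $c$ on $G$, and $nc=1$, where $n$ is the order of $G$. As $n\cdot1$ is central, it is invertible.

Finally, $m\eta=m'\eta$ implies $m\,t(\eta)=m't(\eta)$, hence $mU=m'U$ and $mG=m'G$. Conversely, if $mG=m'G$, then $me=m'g$ for some $g\in G$, and $m\eta=me\eta=m'g\eta=m'\eta$. Therefore $C\cong M/G$.
\end{proof}

\subsection{Arbitrary modules}

For numerical multiplicities, there are no other modules with the REP.

\begin{theorem}\label{t:all}
Let $\Lambda$ be a subring of $\mathbb{R}$ that is a principal ideal domain, and let $K=\Lambda\cap[0,\infty)$, with the usual order. A $K[M]$-module has the REP iff it is isomorphic to $K[X]$ for a $K$-analytic $M$-set $X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:weighted}, it suffices to show that every onto-projective module $R$ has the form $K[X]$. There are an $M$-set $P$ and morphisms $i\colon R\to K[P]$ and $p\colon K[P]\to R$ with $pi=\mathrm{id}$. Since $p$ preserves the order, $i$ reflects it. Putting $\varepsilon=ip$, we may thus identify $R$ with $\{a\in K[P] : \varepsilon a=a\}$, ordered pointwise.

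Let $E$ be the field of fractions of $\Lambda$, and extend $\varepsilon$ linearly to the functions $P\to E$ with finite root set. If such a function is non-negative and fixed by $\varepsilon$, then some positive multiple of it is in $R$. From $a=\sum_u a(u)\,\varepsilon u$ we get
\begin{equation}\label{e:eps}
 |\varepsilon u|\subseteq|a|\qquad\text{for all }a\in R\text{ and }u\in|a|.
\end{equation}

Call a non-zero $a\in R$ \emph{minimal} if no non-zero element of $R$ has a root set properly contained in $|a|$. Let $a$ be minimal, and let $a'\in R$ satisfy $|a'|\subseteq|a|$. If $\lambda$ is the least of the ratios $a'(u)/a(u)$ for $u\in|a|$, then $a'-\lambda a$ is non-negative, is fixed by $\varepsilon$, and has a root set properly contained in $|a|$. So $a'=\lambda a$. The $\Lambda$-valued functions in $Ea$ form a submodule of rank one of $\Lambda^{|a|}$, which has a non-negative generator $b$ because $\Lambda$ is a principal ideal domain. Hence
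\[
 \{a'\in R : |a'|\subseteq|a|\}=Kb.
\]
We call such a set a \emph{ray}. Distinct rays have only $0$ in common. Let $B$ contain one generator of each ray.

We claim that $B$ is a basis of $R$. Given a non-zero $a\in R$, choose $b\in B$ with $|b|\subseteq|a|$, and subtract the largest multiple of $b$ that leaves a non-negative function. By induction on the size of the root set, $a$ is a finite sum $\sum_{b\in B}\lambda_b b$ with non-negative $\lambda_b\in E$. Now let
\[
 N_b=\{u\in|b| : \varepsilon u\neq0\},
\]
which is non-empty since $\varepsilon b=b$. For $u\in N_b$, \eqref{e:eps} shows that $\varepsilon u$ is a non-zero element of $Kb$, and hence that $u$ is in the root set of no other member of $B$. Thus $a$ agrees with $\lambda_b b$ on $N_b$. It follows that the $\lambda_b$ are unique and depend monotonically on $a$. Applying $\varepsilon$ to the restriction of $a$ to $N_b$ gives $\lambda_b b$, which therefore belongs to $R$. Hence $\lambda_b\in K$. So $R\cong K[B]$ as ordered $K$-modules.

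It remains to consider the action of $M$. Let $m\in M$ and $b\in B$, so that $mb\neq0$. Every element of $|mb|$ has the form $mu$ with $u\in|b|$, and $\varepsilon(mu)=m\,\varepsilon u\in K\,mb$. So every $a\in R$ with $|a|\subseteq|mb|$ satisfies $a=\varepsilon a\in K\,mb$. This shows that $mb$ is minimal and that $K\,mb$ is a ray. Thus $M$ acts on the set of rays.

Two generators of a ray differ by a unit of $K$, and $\|mb\|=\|b\|$. Hence we can choose $B$ so that the generators of all rays in the same component have equal weight. Then $mb\in B$ for all $m\in M$ and $b\in B$, and $R\cong K[B]$ as $K[M]$-modules.
\end{proof}

Some restriction on $K$ is needed here. For $K=\two$ and trivial $M$, the three-element chain is a retract of $\two[\{1,2\}]$, but it is not of the form $\two[X]$.

\subsection{The monoid of substitutions}

From now on, $M=\End(\Fm)$. For $k\leq\omega$ and a finite group $H$ of permutations of $k$, let $\Fm^k/H$ be the $M$-set of orbits of $k$-tuples of formulas under permutation of their entries by $H$. Say that a variable $v$ \emph{occurs} in an element of an $M$-set if that element is moved by some substitution which fixes all variables other than $v$.

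\begin{lemma}\label{l:tuples}
Up to isomorphism, the $M$-sets $M/G$ with $G$ finite are exactly the sets $\Fm^k/H$ with $k\leq\omega$ and $H$ finite, where $k=0$ is allowed iff $\Lang$ has a constant. If $M/G\cong\Fm^k/H$, then $G\cong H$. Moreover, $k$ is determined by the $M$-set.
\end{lemma}

\begin{proof}
Let $e$ be the identity of $G$ and put $V_e=\{v\in V : ev=v\}$. A formula is fixed by $e$ iff all its variables are. So the image of $e$ is the subalgebra generated by $V_e$; in particular, $V_e$ can be empty only if $\Lang$ has a constant. Restriction to $V_e$ is an isomorphism of $M$-sets from $Me$ to $\Fm^{V_e}$. The group $G$ acts faithfully on the image of $e$ by automorphisms, and these permute $V_e$. Since $mG$ is the orbit of $me$ under right multiplication by $G$, we obtain $M/G\cong\Fm^{V_e}/H$ with $H\cong G$.

Conversely, let $H$ be a finite group of permutations of a set $V'\subseteq V$, where $V'\neq\emptyset$ or $\Lang$ has a constant. There is a retraction $e$ of $\Fm$ onto the subalgebra generated by $V'$. Regarding the members of $H$ as substitutions, $G=\{he : h\in H\}$ is a subgroup of $M$ with $M/G\cong\Fm^{V'}/H$.

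Finally, the generators of the $M$-set $\Fm^k/H$ are the orbits of the injective tuples of variables. Exactly $k$ variables occur in a generator, and the permutations of these variables that fix the generator form a group isomorphic to $H$. So $k$ and the isomorphism type of $H$ are invariants.
\end{proof}

\begin{corollary}\label{c:sigma}
A $\boldsymbol{\Sigma}_\Lang$-module has the REP iff it is isomorphic to
\[
 \N\Bigl[\,\bigsqcup_{k\leq\omega}I_k\times\Fm^k\Bigr]
\]
for some sets $I_k$ of labels, on which substitutions act trivially, with $I_0=\emptyset$ if $\Lang$ has no constant. The cardinality of each $I_k$ is determined by the module.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:all} with $\Lambda=\mathbb{Z}$, and then Lemma~\ref{l:tuples}. For uniqueness, $X$ is recovered from $\N[X]$ as its $M$-set of atoms, and $I_k$ counts the components of $X$ that are isomorphic to $\Fm^k$.
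\end{proof}

\section{The Isomorphism Theorem for a fixed pair of types}\label{s:pair}

If $K[X]$ lacks the REP, there is a module against which the Isomorphism Theorem fails, but so far we have no control over that module. We now show that the failure can be exhibited against any prescribed syntactic type.

\subsection{Syntactic types}

What equations, sequents and their relatives have in common is that each is built from finitely many formulas, and that these can be replaced by other formulas at will.

\begin{definition}\label{d:type}
Let the monoid of \emph{all} maps $\Fm\to\Fm$ act on a set $X$. A set $A\subseteq\Fm$ \emph{supports} $\xi\in X$ if $f\xi=g\xi$ whenever $f$ and $g$ agree on $A$. We call $X$ a \emph{syntactic type} if:
\begin{enumerate}
\item Every element is supported by a finite set.
\item The set $X_0$ of elements supported by $V$ is countable.
\item Some element is not supported by $\emptyset$.
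\end{enumerate}
\end{definition}

A syntactic type is an $M$-set, by restriction of the action to substitutions.

\begin{example}
Formulas and equations form syntactic types. So do sequents whose sides are finite sequences, multisets, sets or trees of formulas, and so do hypersequents and nested sequents built from any of these. In each case, $f$ acts by replacing every constituent formula $\varphi$ with $f(\varphi)$.
\end{example}

\begin{lemma}\label{l:supp}
Let $X$ be a syntactic type.
\begin{enumerate}
\item Every $\xi\in X$ has a least support $\supp\xi$, and $\supp f\xi\subseteq f(\supp\xi)$.
\item If $f$ is injective on $A$, then it acts injectively on the elements supported by $A$, and $\supp f\xi=f(\supp\xi)$ for all such elements $\xi$.
\item Every element of $X$ has the form $\sigma\xi$, with $\sigma\in M$ and $\xi\in X_0$.
\item If a map $h$ from $X_0$ to an $M$-set commutes with renamings, then it extends to an $M$-map on $X$.
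\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ support $\xi$, and that $f$ and $g$ agree on $A\cap A'$. Some map agrees with $f$ on $A$ and with $g$ on $A'$, so $f\xi=g\xi$. Thus $A\cap A'$ supports $\xi$, and a least support exists. The inclusion in item 1 is immediate.

For item 2, choose $g$ such that $gf$ is the identity on $A$. Then $gf\xi=\xi$ for all $\xi$ supported by $A$. This gives injectivity, and also $\supp\xi\subseteq g(\supp f\xi)$, so the inclusion in item 1 is an equality. For item 3, given $\zeta\in X$, let $f$ map $\supp\zeta$ injectively into $V$, and let $\sigma$ be a substitution such that $\sigma f$ is the identity on $\supp\zeta$. Then $f\zeta\in X_0$ and $\zeta=\sigma(f\zeta)$.

For item 4, it suffices to check that $\sigma\xi\mapsto\sigma h(\xi)$ is well defined. Suppose that $\sigma\xi=\sigma'\xi'$, with $\xi,\xi'\in X_0$. Let $\beta$ be a substitution mapping $V$ bijectively onto $V\cup\sigma(V)\cup\sigma'(V)$. Then $\sigma=\beta\pi$ and $\sigma'=\beta\pi'$ for some renamings $\pi$ and $\pi'$. By item 2, $\pi\xi=\pi'\xi'$. Hence $\sigma h(\xi)=\beta h(\pi\xi)=\beta h(\pi'\xi')=\sigma'h(\xi')$.
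\end{proof}

For each $\lambda\in X_0$, fix an enumeration $v_1,\dots,v_{n(\lambda)}$ of $\supp\lambda$ without repetitions. Write $\lambda[\varphi_1,\dots,\varphi_{n(\lambda)}]$ for the result of applying to $\lambda$ any map that sends each $v_i$ to $\varphi_i$. Let
\[
 P_X=\bigsqcup_{\lambda\in X_0}\{\lambda\}\times\Fm^{n(\lambda)+1},\qquad
 p(\lambda,\varphi_0,\dots,\varphi_{n(\lambda)})=\lambda[\varphi_1,\dots,\varphi_{n(\lambda)}].
\]
Substitutions act on the formulas and leave the \emph{label} $\lambda$ unchanged. Then $p\colon P_X\to X$ is an onto $M$-map, and $K[P_X]$ is onto-projective by Theorem~\ref{t:weighted} and Lemma~\ref{l:tuples}. Note that $p$ ignores the coordinate $\varphi_0$.

\subsection{A rigid common quotient}\label{ss:test}

In this subsection, $\Lang$ has a connective $\star$ of arity at least two. We use it to encode tuples by single formulas, in such a way that the codes never overlap.

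\begin{lemma}\label{l:codes}
Let $I$ be a countable set and let $n_i\geq1$ for $i\in I$. There are non-variable formulas $t_i$, whose variables are exactly $x_1,\dots,x_{n_i}$, such that:
\begin{enumerate}
\item $t_i(\bar\varphi)=t_j(\bar\psi)$ only if $i=j$ and $\bar\varphi=\bar\psi$.
\item Let $\sigma$ be a substitution for which $\sigma x$ is a non-ground instance of some $t_j$. Then $\sigma$ is injective on $\Fm(x)$. If $\psi\in\Fm(x)\setminus\{x\}$ and $\sigma\psi$ is an instance of $t_i$, then $\psi=t_i(\bar\psi)$ for a tuple $\bar\psi$ from $\Fm(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi\odot\psi=\star(\varphi,\psi,\dots,\psi)$, and set
\[
 S(\varphi)=\varphi\odot\varphi,\qquad N(\varphi)=\varphi\odot S(\varphi),\qquad
 \langle\varphi,\psi\rangle=S(\varphi)\odot\psi,\qquad D(\varphi)=N(\varphi)\odot\varphi.
\]
All these operations are injective, and no value of $N$ is a value of $S$. Furthermore, $D(\varphi)$ is not a value of $S$ or $N$, because its left part is longer than its right part. Nor is it a value of $\langle\cdot,\cdot\rangle$, because its left part is not a value of $S$. Assuming that $I\subseteq\omega$, put
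\[
 t_i=D\bigl(S^i\bigl(N(\langle x_1,\langle x_2,\dots\langle x_{n_i-1},x_{n_i}\rangle\dots\rangle\rangle)\bigr)\bigr),
\]
where the argument of $N$ is $x_1$ if $n_i=1$. Item 1 follows at once. Observe also that every proper non-variable subformula of $t_i$ is a value of $S$, $N$ or $\langle\cdot,\cdot\rangle$. So none of its instances is an instance of any $t_j$.

Let $\varphi=\sigma x$ be as in item 2. If $\psi\in\Fm(x)\setminus\{x\}$, then $\sigma\psi$ is ground or longer than $\varphi$, so $\sigma\psi\neq\varphi$. Injectivity on $\Fm(x)$ follows by induction on formulas. Let $J=\sigma(\Fm(x))$. If $\chi\odot\chi'\in J$ and $\chi\odot\chi'\neq\varphi$, then $\chi\odot\chi'$ is the image of a formula with main connective $\star$, so $\chi,\chi'\in J$. Now suppose that $\sigma\psi=t_i(\bar\chi)$ and $\psi\neq x$. Neither $t_i(\bar\chi)$ nor the corresponding instance of any proper non-variable subformula of $t_i$ equals $\varphi$. Descending through $t_i$, we find that all entries of $\bar\chi$ lie in $J$, say $\bar\chi=\sigma\bar\psi$. Then $\sigma\psi=\sigma t_i(\bar\psi)$, and $\psi=t_i(\bar\psi)$ by injectivity.
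\end{proof}

The next proposition is the heart of the argument. It produces a common quotient of two types. Item 2 will imply that the quotient has essentially no automorphisms, and item 3 says that any representative in $Y$ of an element of $X_0$ reveals a way of writing that element as a labelled tuple.

\begin{proposition}\label{p:test}
Let $X$ and $Y$ be syntactic types. There are an $M$-set $Z$, onto $M$-maps $q_X\colon X\to Z$ and $q_Y\colon Y\to Z$, and an element $z_0\in Z$ such that:
\begin{enumerate}
\item $Z=Mz_0$, and $z_0$ is not fixed.
\item If $U\subseteq Z$ satisfies $\sigma U=U$ for every $\sigma\in M$ with $\sigma z_0=z_0$, then all elements of $U\setminus\{z_0\}$ are fixed.
\item There is a map $r\colon q_Y^{-1}(q_X(X_0))\to P_X$ that commutes with renamings and satisfies $p(r(\eta))=\xi$ whenever $\xi\in X_0$ and $q_Y(\eta)=q_X(\xi)$. The same holds with $X$ and $Y$ interchanged.
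\end{enumerate}
\end{proposition}

\begin{proof}
Form the disjoint unions $W=X\sqcup Y$ and $P=P_X\sqcup P_Y$, even if $X=Y$, and regard $p$ as a map $P\to W$. Apply Lemma~\ref{l:codes} to obtain, as members of a single family, a formula $t_\lambda$ in $n(\lambda)+1$ variables for each $\lambda\in X_0\sqcup Y_0$, and formulas $s_1,s_2,\dots$ in one variable. Then $c(\lambda,\bar\varphi)=t_\lambda(\bar\varphi)$ defines an injective $M$-map $c\colon P\to\Fm$.

Choose $\lambda_X\in X_0$ with $k=n(\lambda_X)\geq1$, and define an $M$-map $\iota_X\colon\Fm\to X$ by
\[
 \iota_X(\varphi)=\lambda_X[s_1(\varphi),\dots,s_k(\varphi)].
\]
By Lemma~\ref{l:supp}(2), the least support of $\iota_X(\varphi)$ is $\{s_1(\varphi),\dots,s_k(\varphi)\}$. Exactly one of its members is an instance of $s_1$, so $\iota_X$ is injective. Define $\iota_Y\colon\Fm\to Y$ in the same way. We obtain an injective $M$-map $\ell\colon P\to W$ by setting
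\[
 \ell(u)=\iota_Y(c(u))\ \text{ for }u\in P_X,\qquad \ell(u)=\iota_X(c(u))\ \text{ for }u\in P_Y.
\]

Consider the reduction relation on $W$ consisting of the steps
\[
 \ell(u)\longrightarrow p(u)\qquad(u\in P).
\]
Each step leads from $X$ to $Y$ or from $Y$ to $X$. Reduction is deterministic, because $\ell$ is injective, and it is preserved by substitutions. Every formula in $\supp p(u)$ is a coordinate of $u$, hence a proper subformula of $s_1(c(u))\in\supp\ell(u)$. So reduction terminates, and each $w\in W$ reduces to a unique \emph{normal} element, that is, one outside $\ell(P)$. For the same reason, if $w$ is supported by $\Fm(x)$, so is its normal form. The elements of $X_0\sqcup Y_0$ are normal, since $\supp\ell(u)$ contains a non-variable formula. So is $\iota_Y(v)$ for each variable $v$, since $c(u)$ is never a variable.

Having the same normal form is an equivalence relation preserved by substitutions. Let $q\colon W\to Z$ be the quotient map, let $q_X$ and $q_Y$ be its restrictions, and put $z_0=q(\iota_Y(x))$.

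Every element of $X$ is $p(u)$ for some $u\in P_X$, and is therefore equivalent to $\ell(u)\in Y$. The same holds with $X$ and $Y$ interchanged. So $q_X$ and $q_Y$ are onto, and every element of $Z$ has the form $q(\iota_Y(c(u)))\in Mz_0$. If $y\neq x$ is another variable, then $\iota_Y(x)$ and $\iota_Y(y)$ are distinct normal elements, so $z_0$ is not fixed. This proves item 1.

For item 3, let $\eta\in Y$ and $\xi\in X_0$ satisfy $q(\eta)=q(\xi)$. Then $\xi$ is the normal form of $\eta$. The reduction from $\eta$ to $\xi$ has at least one step, and its last step is $\ell(u)\to p(u)=\xi$ for a unique $u\in P_X$. Put $r(\eta)=u$. A renaming $\pi$ turns this reduction into one from $\pi\eta$ to $\pi\xi\in X_0$, whose last step is $\ell(\pi u)\to p(\pi u)$. Hence $r(\pi\eta)=\pi r(\eta)$. The other half of item 3 is symmetric.

We turn to item 2. Let $U'$ be the set of normal elements whose classes are in $U$. The substitution $\kappa$ sending all variables to $x$ fixes $z_0$, so $U=\kappa U$. It follows that
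\begin{equation}\label{e:unary}
 \text{every element of }U'\text{ is supported by }\Fm(x).
\end{equation}
Choose $u_1\in P_Y$ with $p(u_1)=\iota_Y(x)$. Then choose $u_0\in P_X$ with $p(u_0)=\ell(u_1)$, taking a variable $y\neq x$ as the coordinate ignored by $p$. The formula $\varphi=c(u_0)$ contains $y$, and
\[
 \iota_Y(\varphi)=\ell(u_0)\longrightarrow\ell(u_1)\longrightarrow\iota_Y(x).
\]
So the substitution $\sigma$ sending all variables to $\varphi$ fixes $z_0$, whence $\sigma U=U$. By Lemmas~\ref{l:codes}(2) and~\ref{l:supp}(2), $\sigma$ acts injectively on the elements of $W$ supported by $\Fm(x)$.

Let $w\in U'$ be different from $\iota_Y(x)$. We claim that $\sigma w$ is normal. Suppose instead that $\sigma w=\ell(u)=\iota(c(u))$, where $\iota$ is $\iota_X$ or $\iota_Y$. Then $s_1(c(u))=\sigma\chi$ for some $\chi\in\supp w\subseteq\Fm(x)$. We have $\chi\neq x$, since $\varphi$ is not an instance of $s_1$. By Lemma~\ref{l:codes}, $\chi=s_1(\psi)$ for some $\psi\in\Fm(x)$ with $\sigma\psi=c(u)$. Then $\sigma\iota(\psi)=\sigma w$, and so $w=\iota(\psi)$. There are two cases.
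\begin{enumerate}
\item[$\bullet$] If $\psi=x$, then $c(u)=\varphi$, so $u=u_0\in P_X$. Hence $\iota=\iota_Y$ and $w=\iota_Y(x)$, contrary to our choice of $w$.
\item[$\bullet$] If $\psi\neq x$, then Lemma~\ref{l:codes}(2) gives $\psi=c(u')$ for some $u'$ with the same label as $u$. Hence $w=\ell(u')$, although $w$ is normal.
\end{enumerate}
This proves the claim. As $\sigma U=U$, it follows that $\sigma w\in U'$. By \eqref{e:unary}, no formula of $\supp\sigma w=\sigma(\supp w)$ contains $y$. Thus no formula of $\supp w$ contains $x$, and all of them are ground. So $w$ is fixed by all substitutions, and so is $q(w)$.
\end{proof}

\subsection{The main theorem}

We are now in a position to determine the pairs of types for which the Isomorphism Theorem holds, both in its strong form (item 3 below) and in its weak form (item 4).

\begin{theorem}\label{t:main}
Let $\Lang$ have a connective of arity at least two, and let $X$ and $Y$ be syntactic types. The following are equivalent:
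\begin{enumerate}
\item $X$ and $Y$ are $K$-analytic.
\item $K[X]$ and $K[Y]$ have the REP.
\item Every equivalence between a \dr\ on $K[X]$ and a \dr\ on $K[Y]$ is induced by translators.
\item Any two equivalent \dr's on $K[X]$ and $K[Y]$ are intertranslatable.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by Theorem~\ref{t:weighted}. By Definition~\ref{d:equiv}, 2 implies 3 and 3 implies 4. We show that 4 implies 2.

Take the data of Proposition~\ref{p:test}, and extend $q_X$ and $q_Y$ to morphisms onto $K[Z]$. The \dr's $\vdash_{q_X}$ and $\vdash_{q_Y}$ are equivalent, since both have quotient $K[Z]$. By assumption they are intertranslatable. So there are morphisms $\tau\colon K[X]\to K[Y]$ and $\rho\colon K[Y]\to K[X]$, and an automorphism $\alpha$ of $K[Z]$, such that
\[
 q_Y\tau=\alpha q_X\qquad\text{and}\qquad q_X\rho=\alpha^{-1}q_Y.
\]

We first determine $\alpha$. By \eqref{e:root}, the set $U=|\alpha(z_0)|$ satisfies the hypothesis of Proposition~\ref{p:test}(2). Hence $\alpha(z_0)=az_0+d$, where $a\in K$ and $|d|$ consists of fixed elements. Then
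\[
 z_0=a\,\alpha^{-1}(z_0)+\alpha^{-1}(d),
\]
so $|\alpha^{-1}(d)|\subseteq\{z_0\}$. But $\alpha^{-1}(d)$ is fixed by all substitutions, whereas $z_0$ is not. Thus $\alpha^{-1}(d)=0$, and $d=0$. We have shown that $\alpha(z_0)=az_0$. Likewise $\alpha^{-1}(z_0)=bz_0$ for some $b\in K$, and then $ab=ba=1$. Since $Z=Mz_0$, we conclude that $\alpha(z)=az$ and $\alpha^{-1}(z)=bz$ for all $z\in Z$.

Define an $M$-map $h\colon X\to K[Y]$ by $h(\xi)=b\,\tau(\xi)$. Then $q_Y(h(\xi))=ba\,q_X(\xi)=q_X(\xi)$. By \eqref{e:root}, $h(\xi)$ has weight $1$, and $q_Y(\eta)=q_X(\xi)$ for every $\eta\in|h(\xi)|$. For $\xi\in X_0$ we may therefore put
\[
 s(\xi)=r(h(\xi))\in K[P_X].
\]
By Proposition~\ref{p:test}(3), $s$ commutes with renamings and $p(s(\xi))=\xi$. By Lemma~\ref{l:supp}(3) and (4), $s$ extends to an $M$-map $X\to K[P_X]$ that satisfies the same equation. Its linear extension exhibits $K[X]$ as a retract of $K[P_X]$, so $K[X]$ is onto-projective. The same argument, with $\rho$ and $\alpha^{-1}$ in place of $\tau$ and $\alpha$, applies to $K[Y]$.
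\end{proof}

Let us see what this says about the common presentations of sequents. We exclude the empty sequent, which by Lemma~\ref{l:tuples} is harmless exactly when $\Lang$ has a constant.

\begin{corollary}\label{c:seq}
Let $\Lang$ have a connective of arity at least two. Let $X$ be the type of all non-empty sequents, and let $Y$ be the type of formulas, the type of equations, or $X$ itself. Then the conditions of Theorem~\ref{t:main} hold:
\begin{enumerate}
\item for every $K$, if the sides of sequents are finite sequences;
\item precisely when every positive integer is invertible in $K$, if the sides are finite multisets;
\item for no $K$, if the sides are finite sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Formulas and equations form the $K$-analytic sets $\Fm^1$ and $\Fm^2$. In case 1, the components of $X$ are the sets $\Fm^{m+n}$ with $m+n\geq1$. In case 2, they are the sets $\Fm^{m+n}/(\mathrm{Sym}(m)\times\mathrm{Sym}(n))$, whose groups have order $m!\,n!$, and Lemma~\ref{l:tuples} applies. In case 3, the sequents with both sides non-empty form a single component. It contains sequents with arbitrarily many formulas, so it has no single generator and is not of the form $M/G$.
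\end{proof}

In particular, there is a multiset consequence relation on sequents with multiset sides which is equivalent to a multiset consequence relation on formulas, but is not intertranslatable with it. With rational multiplicities this cannot happen.

\section{Further frameworks and the role of the hypotheses}\label{s:inf}

\subsection{Infinite collections of premisses}

Proposition~\ref{p:test} makes no reference to multiplicities, so it also applies when premisses are aggregated by infinite joins. Let $\mathcal{Q}(X)$ stand for either of the following:
\begin{enumerate}
\item[$\bullet$] the free complete join semilattice $\wp(X)$, as in \cite{BJ,GT};
\item[$\bullet$] the set of non-empty downsets of $\N[X]$, with non-empty unions and the sum induced by multiset sum, as in \cite{MPST}.
\end{enumerate}
The second structure is free on $X$ among the commutative dually integral generalised quantales \cite[Section~3]{MPST}. These are the posets with all non-empty joins and a commutative monoid operation which distributes over these joins and whose unit is the least element.

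In both cases we identify $X$ with the set of atoms of $\mathcal{Q}(X)$. Morphisms are the homomorphisms that commute with substitutions, and the structural consequence relations are the relations $\vdash_f$ determined by onto morphisms $f$. Definition~\ref{d:equiv} then applies verbatim.

\begin{theorem}\label{t:inf}
Let $\Lang$ have a connective of arity at least two, and let $X$ and $Y$ be syntactic types. For either choice of $\mathcal{Q}$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are $\two$-analytic.
\item Every equivalence between structural consequence relations on $\mathcal{Q}(X)$ and $\mathcal{Q}(Y)$ is induced by translators.
\item Any two equivalent structural consequence relations on $\mathcal{Q}(X)$ and $\mathcal{Q}(Y)$ are intertranslatable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1, and let $f\colon\mathcal{Q}(X)\to T$ and $f'\colon\mathcal{Q}(Y)\to T$ be onto morphisms. Identify a component of $X$ with $M/G$, and choose $A\in\mathcal{Q}(Y)$ such that $f'(A)$ is the image under $f$ of the coset $G$. Put $\tau(mG)=\bigvee_{g\in G}mgA$. This depends only on $mG$, commutes with substitutions, and satisfies $f'\tau(mG)=f(mG)$. Doing so for all components and using freeness, we obtain a morphism $\tau$ with $f'\tau=f$. By symmetry, 2 holds. Clearly 2 implies 3.

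Assume 3, and extend the maps of Proposition~\ref{p:test} to morphisms onto $\mathcal{Q}(Z)$. As before, there are morphisms $\tau$ and $\rho$ and an automorphism $\alpha$ of $\mathcal{Q}(Z)$ with $q_Y\tau=\alpha q_X$ and $q_X\rho=\alpha^{-1}q_Y$. Now $\alpha$ permutes the atoms, so $\alpha(z_0)$ is an element of $Z$, and it is not fixed. Proposition~\ref{p:test}(2), applied to $\{\alpha(z_0)\}$, gives $\alpha(z_0)=z_0$. Hence $\alpha$ is the identity.

For $\xi\in X$, the image of $\tau(\xi)$ under $q_Y$ is thus the atom $q_X(\xi)$. So $\tau(\xi)$ is the join of a unique non-empty set $h(\xi)\subseteq q_Y^{-1}(q_X(\xi))$, and $h\colon X\to\wp(Y)$ is an $M$-map. By Proposition~\ref{p:test}(3) and Lemma~\ref{l:supp}, the assignment $\xi\mapsto r(h(\xi))$ on $X_0$ extends to an $M$-map $s\colon X\to\wp(P_X)$ with $p(s(\xi))=\{\xi\}$.

Let $C$ be a component of $X$. The set of labels occurring in $s(\xi)$ is the same for all $\xi\in C$. Fix one such label $\lambda$, so that $C=M\lambda$, and let $n=n(\lambda)$. For $\xi\in C$, let $s'(\xi)\subseteq\Fm^{n+1}$ be the non-empty set of tuples that occur in $s(\xi)$ with label $\lambda$. Then $s'$ is an $M$-map.

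If $n=0$, then $C=\{\lambda\}$, and $s'(\lambda)$ is a non-empty set of formulas that every substitution maps onto itself. Sending all variables first to $x$ and then to $y$, we see that these formulas are ground. So $\Lang$ has a constant, and $C\cong\Fm^0$ is $\two$-analytic.

If $n\geq1$, delete the coordinate $\varphi_0$ to obtain an $M$-map $s''\colon C\to\wp(\Fm^n)$. Each tuple $\bar\varphi\in s''(\lambda)$ satisfies $\lambda[\bar\varphi]=\lambda$, so its entries include the $n$ variables of $\supp\lambda$. Hence $s''(\lambda)$ is finite, and so are all values of $s''$. Thus $s''$ exhibits $\two[C]$ as a retract of $\two[\Fm^n]$, and $C$ is $\two$-analytic by Theorem~\ref{t:weighted}. The argument for $Y$ is symmetric.
\end{proof}

So, even for ordinary set-based consequence, the Isomorphism Theorem fails for sequents whose sides are finite sets. It holds for non-empty sequents whose sides are finite multisets.

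\subsection{The role of the hypotheses}

Condition 3 in Definition~\ref{d:type} cannot be omitted from Theorem~\ref{t:main}. Suppose that $\Lang$ has a constant and that $Y$ is a single point. Then $K[Y]$ has the REP, and substitutions act trivially on its quotients. A morphism from $K[X]$ to such a quotient is constant on each component of $X$, so it lifts to $K[Y]$. Thus every equivalence is induced by translators, whatever $X$ may be.

The hypothesis on $\Lang$ is exactly what is needed for Theorem~\ref{t:main} to hold for all $K$.

\begin{proposition}\label{p:unary}
Suppose that $\Lang$ has no connective of arity at least two, and let $X$ be the type of non-empty sets of at most three formulas. Then $X$ is not $\two$-analytic, yet every equivalence between a \dr\ on $\two[X]$ and a \dr\ on $\two[\Fm]$ is induced by translators.
\end{proposition}

\begin{proof}
The $M$-set $X$ is generated by $\xi=\{x,y,z\}$, in which three variables occur and which is fixed by all their permutations. If $X$ were $\two$-analytic, the proof of Lemma~\ref{l:tuples} would give an isomorphism $X\cong\Fm^3/\mathrm{Sym}(3)$ sending $\xi$ to the orbit of $(x,y,z)$. But the substitutions $z\mapsto x$ and $z\mapsto y$ agree on $\xi$ and disagree on that orbit.

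As $\two[\Fm]$ has the REP, it remains to show that every morphism $g\colon\two[X]\to T$ lifts along every onto morphism $f\colon\two[\Fm]\to T$. Choose $\Gamma$ with $f(\Gamma)=g(\xi)$. By applying a substitution that fixes $\xi$, we may assume that $\Gamma$ contains no variables other than $x,y,z$. Since addition in $T$ is idempotent, we may also assume that $\Gamma$ is closed under the permutations of these variables. Every formula contains at most one variable, so $\Gamma=\Delta(x)\cup\Delta(y)\cup\Delta(z)$ for a finite set $\Delta(x)\subseteq\Fm(x)$. Then $\tau(\zeta)=\bigcup_{\varphi\in\zeta}\Delta(\varphi)$ defines an $M$-map $X\to\two[\Fm]$ with $f\tau(\xi)=g(\xi)$. Since $X=M\xi$, its linear extension is the required lifting.
\end{proof}

For languages whose connectives are all at most unary, the results of Section~\ref{s:rep} remain valid, but we have not determined which pairs of types satisfy the Isomorphism Theorem.

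\end{document}
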